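\documentclass[letterpaper,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,natbib}
\usepackage{mathpazo}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\def\cali{\mathcal{I}} \def\calj{\mathcal{J}} \def\calr{\mathcal{R}}
\def\calt{\mathcal{T}} \def\calv{\mathcal{V}}

\begin{document}

\title[A Counting Proof for 2SMH-DA]{Affirmative Action in India: A Counting Proof of the Characterization of 2SMH-DA}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
S\"onmez and Yenmez express India's rules on vertical and horizontal reservations as five axioms, and prove that 2SMH-DA is the only strategy-proof mechanism that satisfies them. This paper gives a short proof of their theorem that relies on no outside result. An explicit test for rejection settles the problem of a single institution. One counting argument then gives both strategy-proofness and uniqueness. Their two other theorems, on stability and on Pareto dominance, follow in a few lines each.
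\end{abstract}

\maketitle

\section{Introduction}

Since \textit{Indra Sawhney (1992)}, Indian law has distinguished two ways of reserving public positions. \textit{Vertical reservations} (VR) set positions aside for a group in addition to those its members win in open competition. \textit{Horizontal reservations} (HR) guarantee a group a minimum number of positions. The Supreme Court explained how the two must be combined in \textit{Saurav Yadav (2020)}.

\citet{SY24} translate this judgment into five axioms for a market with many institutions. They propose the \textit{2SMH-DA} mechanism, in which individuals apply as in the deferred acceptance (DA) algorithm of \citet{GS62} and institutions select by the \textit{two-step meritorious horizontal} (2SMH) choice rule. Their main theorem, Theorem \ref{thm:main} below, says that the five axioms and strategy-proofness characterize this mechanism.

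Their proof takes nineteen lemmas and imports several substantial results. These are the characterization of the 2SMH choice rule \citep{SY22}, the substitutability of matroid greedy rules \citep{F01}, the theorem of \citet{AM81} on path independence, and the optimality, rural hospitals, and strategy-proofness theorems of \citet{HM05}. The proof given here has five short lemmas and invokes none of these results. It covers the full model, with overlapping HR-protected groups and merit rankings that vary across institutions. It rests on two observations.

\subsection{One Institution: A Test for Rejection}

Whether a category of positions rejects an applicant can be read off from one equality and one inequality (Lemma \ref{lem:one}). Both remain true when more people apply, so a rejection is never undone by further applications. Both also hold for anyone whose exclusion the axioms permit, so the axioms force the choice rule. The same formula thus yields substitutability and the axiomatic characterization.

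\subsection{Many Institutions: A Single Count}

Suppose that individual $i$ gains by misreporting. Let $\alpha$ be the resulting assignment and $j$ her institution under it. Run DA with the true preferences, and stop at the moment $j$ rejects her. Now let each institution choose from the applications it has received so far together with those it received in the manipulated run.

Nobody is chosen twice, nobody left unassigned by $\alpha$ is chosen, and $i$ is not chosen. So fewer positions are filled than under $\alpha$. This is impossible, because every institution has all the applicants it had in the manipulated run.

That is the proof of strategy-proofness. Stated once (Lemma \ref{lem:count}), the count also shows that 2SMH-DA is optimal for individuals and that no other strategy-proof mechanism satisfies the axioms.

\subsection{Organization of the Rest of the Paper}

Section \ref{sec:model} sets out the model and the axioms. Sections \ref{sec:stable} and \ref{sec:DA} state the three theorems of \citet{SY24}, with their original numbers, and Section \ref{sec:lit} discusses earlier work. Section \ref{sec:beyond} notes what else the count gives, and Section \ref{sec:conclusion} concludes. The Appendix contains all proofs.

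\section{Model}\label{sec:model}

The model is that of \citet{SY24}. The sets $\cali$ of individuals and $\calj$ of institutions, called \emph{jobs}, are finite. Individual $i$ ranks $\calj\cup\{\emptyset\}$ by a strict order $\succ_i$, with weak version $\succeq_i$, where $\emptyset$ means being unassigned. Her \emph{list} consists of the jobs $j\succ_i\emptyset$, from best to worst. Job $j$ gives each individual $i$ a merit score $\sigma_j(i)$, with no ties. Write $A+i$ for $A\cup\{i\}$ and $A-i$ for $A\setminus\{i\}$.

\subsection{VR and HR Policies}

The categories of positions are $\calv=\calr\cup\{o\}$, where $\calr$ is the set of VR-protected categories and $o$ is the open category. Job $j$ has $r_j^v$ positions in category $v$, and $\cali^v$ is the set of individuals eligible for them. Here $\cali^o=\cali$, and the sets $\cali^c$ for $c\in\calr$ are pairwise disjoint. Individuals in no $\cali^c$ form the \emph{general category}.

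An individual may have any number of traits from a finite set $\calt$. Of the positions at $(j,v)$, a number $r_j^{v,t}$ are HR-protected for trait $t$, with $\sum_{t} r_j^{v,t}\le r_j^v$. A \emph{trait-matching} for a set $A\subseteq\cali^v$ pairs some members of $A$, one-to-one, with HR-protected positions at $(j,v)$ for traits they have. Let $n_j^v(A)$ be the largest size of such a matching. Thus $n_j^v(A)\le r_j^v$.

\subsection{Assignments and Mechanisms}

An \emph{assignment} is a map $\alpha:\cali\to(\calj\times\calv)\cup\{\emptyset\}$ with $\alpha^{-1}(j,v)\subseteq\cali^v$ and $|\alpha^{-1}(j,v)|\le r_j^v$ for all $(j,v)$. Put $\alpha^{-1}(j)=\bigcup_v\alpha^{-1}(j,v)$. Individuals care only about jobs, so they rank $(j,v)$ as they rank $j$. A \emph{mechanism} maps each preference profile $\succ$ to an assignment.

\subsection{\textit{Saurav Yadav (2020)} Axioms}

Four of the five axioms are built from the same three conditions.

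\begin{definition}
Let $S\subseteq\cali^v$ and $i\in\cali^v\setminus S$. Individual $i$ has \emph{no claim against $S$} at $(j,v)$ if
\begin{enumerate}
\item[(C1)] $|S|=r_j^v$,
\item[(C2)] $n_j^v(S+i)=n_j^v(S)$, and
\item[(C3)] $n_j^v(S+i-k)<n_j^v(S)$ for every $k\in S$ with $\sigma_j(k)<\sigma_j(i)$.
\end{enumerate}
\end{definition}

\begin{definition}
An assignment $\alpha$ satisfies
\begin{itemize}
\item \emph{individual rationality} if $\alpha(i)\succeq_i\emptyset$ for all $i$;
\item \emph{non-wastefulness}, \emph{maximal accommodation of HR protections}, and \emph{no justified envy} if, respectively, (C1), (C2), and (C3) hold for $S=\alpha^{-1}(j,v)$ whenever $i\in\cali^v$ and $j\succ_i\alpha(i)$;
\item \emph{compliance with VR protections} if $i$ has no claim against $\alpha^{-1}(j,o)$ at $(j,o)$ whenever $\alpha(i)=(j,c)$ with $c\in\calr$.
\end{itemize}
Call $\alpha$ \emph{compliant} if it satisfies all five axioms. A mechanism satisfies an axiom if its outcome does so at every profile.
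\end{definition}

\section{Compliant Assignments as Stable Assignments}\label{sec:stable}

\subsection{The 2SMH Choice Rule}

The following two rules are due to \citet{SY22}. The first selects a set $C_j^v(I)$ from a pool $I\subseteq\cali^v$.

\begin{quote}
\noindent\textbf{Meritorious Horizontal Choice Rule}

\noindent\textbf{Step 1.} Begin with $G$ empty. As long as some $i\in I$ has $n_j^v(G+i)>n_j^v(G)$, add the highest-scoring such individual to $G$. Select the final set $G$.

\noindent\textbf{Step 2.} Select further members of $I$ in decreasing order of score, until $\min\{r_j^v,|I|\}$ are selected in all.
\end{quote}

The second rule applies to any $I\subseteq\cali$.

\begin{quote}
\noindent\textbf{2SMH Choice Rule}

\noindent The outcome is $\vec C_j(I)=(S^v)_{v\in\calv}$, where
\[S^o=C_j^o(I)\quad\text{and}\quad S^c=C_j^c\big((I\setminus S^o)\cap\cali^c\big)\ \text{ for } c\in\calr.\]
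\end{quote}

Job $j$ \emph{chooses} $\widehat C_j(I)=\bigcup_v S^v$ from $I$ and \emph{rejects} $R_j(I)=I\setminus\widehat C_j(I)$.

\subsection{Stability of an Assignment}

\begin{definition}
An individually rational assignment $\alpha$ is \emph{stable} with respect to 2SMH if it satisfies the following for every job $j$.
\begin{enumerate}
\item \emph{Job-and-category rationality}: $\vec C_j(\alpha^{-1}(j))=(\alpha^{-1}(j,v))_{v\in\calv}$.
\item \emph{No blocking pairs}: $i\notin\widehat C_j(\alpha^{-1}(j)+i)$ whenever $j\succ_i\alpha(i)$.
\end{enumerate}
\end{definition}

\begin{theorem}[\citealp{SY24}]\label{thm:stable}
The compliant assignments are exactly those that are stable with respect to 2SMH.
\end{theorem}

\section{The Characterization of 2SMH-DA}\label{sec:DA}

\subsection{2SMH-DA Mechanism}

The mechanism, denoted by $\varphi$, runs as follows.

\begin{quote}
\noindent\textbf{Step $s\ge 1$.} Everyone who is not currently held applies to the first job on her list to which she has not yet applied, if there is one. Each job $j$ applies $\vec C_j$ to its new applicants together with those it holds. It holds the chosen individuals in their chosen categories and rejects the others. If nobody is rejected, the algorithm ends and the held positions become final.
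\end{quote}

The algorithm ends because nobody applies to a job twice.

A mechanism \emph{Pareto dominates} a different mechanism if, at every profile where their outcomes differ, everyone weakly prefers the outcome of the first and someone strictly prefers it.

\begin{theorem}[\citealp{SY24}]\label{thm:dominate}
Every other mechanism that satisfies the five axioms is Pareto dominated by 2SMH-DA.
\end{theorem}

A mechanism $\psi$ is \emph{strategy-proof} if $\psi(\succ)(i)\succeq_i\psi(\succ_i',\succ_{-i})(i)$ for every profile $\succ$, individual $i$, and report $\succ_i'$. The main theorem is the following.

\begin{theorem}[\citealp{SY24}]\label{thm:main}
2SMH-DA satisfies individual rationality, non-wastefulness, maximal accommodation of HR protections, no justified envy, compliance with VR protections, and strategy-proofness. No other mechanism satisfies all six.
\end{theorem}

\subsection{Related Literature in Matching Theory and Market Design}\label{sec:lit}

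The closest alternative to the original proof is the method of \citet{DIY22}, which turns a characterization of choice rules into a characterization of DA. Its hypotheses are that the choice rules have been characterized, are path independent, and are size monotone, so these facts must still be proved for 2SMH. \citet{DIY26} use the method for reserves with different priority rankings, and they recover the characterizations of \citet{SY22} in the common-priority case. They analyze a greedy basis topped up by merit through the dual matroid, and they obtain strategy-proofness from \citet{HM05}. \citet{AT26} prove an analogue of Theorem \ref{thm:main} for nested traits when an individual counts toward all of her traits.

Several ingredients below are borrowed. Lemma \ref{lem:rank} is the classical fact that $n_j^v$ is a matroid rank function \citep{EF65}, and its standard proof is included for completeness. \citet{SY22} observed that Step 1 is the matroid greedy algorithm. The description of a greedy rule by rank increments, which is the first half of the rejection test, appears in \citet[Appendix A.2]{Y17}, who builds on \citet{F01}. Evaluating the axioms on demand sets (Corollary \ref{cor:demand}) comes from \citet{SY24} and is central to \citet{DIY22}. The report that lists a single job, used for uniqueness, is also taken from \citet{SY24}, who generalize \citet{AB94}.

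Strategy-proofness of DA is due to \citet{DF81} and \citet{R82}. Other routes to it include the blocking lemma \citep{GS85}, successive changes of the manipulator's report combined with the rural hospitals theorem \citep{HM05}, and menu descriptions \citep{GHT22}. The count used here has precedents as well. Choosing from the union of two stable outcomes and comparing cardinalities is familiar from the lattice theory of stable matchings \citep{A02,F03}. Offers from different runs of the algorithm are compared in \citet{HKW21} and \citet{HK26}.

This paper adds two things. The first is the complete rejection test and its use for both substitutability and the characterization. The second is to pool an \emph{unfinished} run of DA with an outcome at a \emph{different} profile, so that one count replaces the three theorems imported from \citet{HM05}. I am not aware of an earlier appearance of either in this form.

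\section{The Argument Beyond India}\label{sec:beyond}

The count is not specific to reservations. It uses two properties of choice rules: the rejected set and the number chosen both weakly increase with the set of applicants. These are the substitutes condition and the law of aggregate demand. In particular, with no reservations the count proves the theorem of \citet{DF81} and \citet{R82}.

It also handles coalitions, once the run is stopped at the right moment. The following statement is a special case of the theorem of \citet{HK09}, and is not needed for Theorems \ref{thm:stable}--\ref{thm:main}.

\begin{proposition}\label{prop:group}
Under 2SMH-DA, no nonempty group can make all its members strictly better off by jointly misreporting.
\end{proposition}

\section{Conclusion}\label{sec:conclusion}

The \textit{Saurav Yadav (2020)} axioms determine whom a job must select from those who want it. Under the resulting rule, additional applicants never undo a rejection and never reduce the number of positions filled. Given these facts, a single count shows that 2SMH-DA is optimal for individuals, is strategy-proof, and is the only strategy-proof mechanism that the axioms allow.

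\appendix

\section{Additional Terminology and Auxiliary Results}

\subsection{A Single Category}

Fix $(j,v)$ and drop these indices from $n$, $r$, $\sigma$, and $C$. For a set $A$ and an individual $i$, let $A_i=\{k\in A:\sigma(k)>\sigma(i)\}$.

\begin{lemma}\label{lem:rank}
The increment $n(A+i)-n(A)$ is $0$ or $1$, and it weakly decreases as $A$ grows.
\end{lemma}

\begin{proof}
The first statement is clear. For the second, let $A\subseteq B$ and $n(B+i)>n(B)$. Take maximum trait-matchings $M$ for $B+i$ and $N$ for $A$. Then $M$ covers $i$ and $N$ does not, so the component of $i$ in the symmetric difference $M\triangle N$ is an alternating path $P$ that starts at $i$. If $P$ had even length, $M\triangle P$ would be a trait-matching for $B$ of size $|M|>n(B)$. So $P$ has odd length, and $N\triangle P$ is a trait-matching for $A+i$ of size $n(A)+1$.
\end{proof}

\begin{lemma}\label{lem:one}
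Let $I\subseteq\cali^v$.
\begin{enumerate}[(a)]
\item An individual $i\in I$ lies outside $C(I)$ if and only if
\begin{equation}\label{eq:test}
n(I_i+i)=n(I_i)\qquad\text{and}\qquad |I_i|-n(I_i)+n(I)\ge r.
\end{equation}
Consequently, $I\setminus C(I)$ weakly increases with $I$.
\item $C(I)$ is the unique set $S\subseteq I$ with $|S|\le r$ against which no member of $I\setminus S$ has a claim.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By Lemma \ref{lem:rank}, someone who does not raise $n(G)$ at one point of Step 1 does not raise it later. Step 1 is therefore a single pass through $I$ in decreasing order of score. When the pass reaches $i$, we have $G\subseteq I_i$ and
\[|G|=n(G)=n(I_i).\]
Indeed, this holds at the start. If it holds at $i$, then $i$ raises $n(G)$ if and only if she raises $n(I_i)$, where ``if'' is Lemma \ref{lem:rank} and ``only if'' is monotonicity of $n$. So the equalities persist, and $|G|=n(I)$ at the end.

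Hence Step 1 skips $i$ exactly when the equality in \eqref{eq:test} holds. In that case $|I_i|-n(I_i)$ individuals are ahead of her for the $r-n(I)$ positions of Step 2. This proves the test. As $I$ grows, Lemma \ref{lem:rank} shows that the equality persists and that neither $|I_i|-n(I_i)$ nor $n(I)$ falls.

(b) \textit{Such a set exists.} Among the subsets of $I$ of size at most $r$, let $S$ maximize $\big(|S|,\,n(S),\,\sum_{k\in S}\sigma(k)\big)$ lexicographically, and let $i\in I\setminus S$. If (C1) failed, $S+i$ would be better. So $|S+i|>r\ge n(S+i)$, and a maximum trait-matching for $S+i$ omits someone. If (C2) failed, removing that person from $S+i$ would give a better set. If (C3) failed for $k$, then $S+i-k$ would be better.

\textit{Any such set $S$ equals $C(I)$.} Let $i\in I\setminus S$ and $L=S\setminus S_i$. By (C3), each $k\in L$ has $n(S+i-k)<n(S+i)$. By Lemma \ref{lem:rank}, she then raises $n$ when added to any subset of $S+i-k$. Adding the members of $L$ one at a time gives
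\[n(S)=n(S_i)+|L|\qquad\text{and}\qquad n(S+i)=n(S_i+i)+|L|.\]
The left sides are equal by (C2). Therefore $n(S_i+i)=n(S_i)$ and, by (C1),
\[|S_i|-n(S_i)+n(S+i)=|S_i|+|L|=r.\]
This is \eqref{eq:test} for the pool $S+i$. By (a), $i\notin C(S+i)$, and hence $i\notin C(I)$. Thus $C(I)\subseteq S$. Since $|C(I)|=\min\{r,|I|\}\ge|S|$, the two sets are equal.
\end{proof}

\subsection{Properties of the 2SMH Choice Rule}

\begin{lemma}\label{lem:job}
Let $j\in\calj$ and $I\subseteq\cali$.
\begin{enumerate}[(a)]
\item The set $R_j(I)$ and the number $|\widehat C_j(I)|$ weakly increase with $I$.
\item Let the sets $S^v\subseteq I\cap\cali^v$ be pairwise disjoint, with $|S^v|\le r_j^v$ and union $S$. Then $\vec C_j(I)=(S^v)_{v\in\calv}$ if and only if no member of $S\setminus S^o$ has a claim against $S^o$ at $(j,o)$ and, for each $v$, no member of $(I\setminus S)\cap\cali^v$ has a claim against $S^v$ at $(j,v)$.
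\item If $\widehat C_j(I)\subseteq I'\subseteq I$, then $\vec C_j(I')=\vec C_j(I)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By Lemma \ref{lem:one}(a), $I\setminus C_j^o(I)$ grows with $I$. Hence so do its general-category part and the pool of each $c\in\calr$. By Lemma \ref{lem:one}(a) again, so does the set that $c$ rejects from its pool. Now $R_j(I)$ is the union of these rejected sets and the general-category part. The number each category selects is the smaller of its capacity and the size of its pool, so it does not fall.

(b) Apply Lemma \ref{lem:one}(b) to category $o$ with pool $I$, and then to each $c\in\calr$ with pool $(I\setminus S^o)\cap\cali^c$. Since the sets $\cali^c$ are disjoint, the part of the latter pool outside $S^c$ is $(I\setminus S)\cap\cali^c$.

(c) The conditions in (b) remain true when members of $I\setminus S$ are removed.
\end{proof}

Given a profile, the \emph{demand sets} of an assignment $\alpha$ are $D_j=\{i:j\succeq_i\alpha(i)\}$ for $j\in\calj$.

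\begin{corollary}\label{cor:demand}
An individually rational assignment $\alpha$ is compliant if and only if $\vec C_j(D_j)=(\alpha^{-1}(j,v))_{v\in\calv}$ for every $j$. In particular, two assignments that are compliant at the same profile and give everyone the same job are equal.
\end{corollary}

\begin{proof}
For $I=D_j$ and $S^v=\alpha^{-1}(j,v)$, the conditions in Lemma \ref{lem:job}(b) are the remaining four axioms at $j$. The second statement holds because demand sets do not depend on categories.
\end{proof}

\subsection{Application Records and the Count}

Consider a family $X=(X_j)_{j\in\calj}$ of sets of individuals. Say that in $X$ individual $i$ \emph{applies} to $j$ if $i\in X_j$, is \emph{held} by $j$ if $i\in\widehat C_j(X_j)$, and is \emph{rejected} by $j$ if $i\in R_j(X_j)$.

\begin{definition}
The family $X$ is a \emph{record} for a profile if each individual applies exactly to the jobs in an initial segment of her list, possibly empty, and is rejected by all of them except possibly the last.
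\end{definition}

\begin{lemma}\label{lem:records}
Fix a profile.
\begin{enumerate}[(a)]
\item The demand sets of a compliant assignment $\alpha$ form a record in which each job $j$ holds exactly $\alpha^{-1}(j)$. In it, an unassigned individual is rejected by every job on her list.
\item Let $X_j^s$ be the set of all who apply to $j$ in the first $s$ steps of 2SMH-DA. After Step $s$, job $j$ holds $\vec C_j(X_j^s)$, and $X^s$ is a record. The final outcome is compliant.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By individual rationality, the jobs $j\succeq_i\alpha(i)$ form an initial segment of the list of $i$. It ends at her job if she has one, and is her whole list otherwise. By Corollary \ref{cor:demand}, $\widehat C_j(D_j)=\alpha^{-1}(j)$.

(b) Use induction on $s$, with $X_j^0$ empty. In Step $s$, job $j$ chooses from $X_j^s\setminus R_j(X_j^{s-1})$. This set contains $\widehat C_j(X_j^s)$ by Lemma \ref{lem:job}(a), so the choice is $\vec C_j(X_j^s)$ by Lemma \ref{lem:job}(c). Individuals move down their lists only when rejected, so $X^s$ is a record. The outcome is individually rational, and its demand sets are the final sets $X_j^s$. It is compliant by Corollary \ref{cor:demand}.
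\end{proof}

\begin{lemma}\label{lem:count}
Take two profiles that agree except possibly for individual $i$. Let $X$ be a record for one, and let $\alpha$ be compliant at the other. If $\alpha$ places $i$ at job $j$ and $i\in X_j$, then some job holds $i$ in $X$.
\end{lemma}

\begin{proof}
Suppose not. Let $D$ be the record formed by the demand sets of $\alpha$ at its own profile, and let each job $\ell$ choose from $X_\ell\cup D_\ell$. By Lemma \ref{lem:job}(a), every rejection made in $X$ or in $D$ is made again.

Consider $k\ne i$. Her applications in $X$ and in $D$ are initial segments of the same list, so one contains the other. Every job in the longer segment rejects her, except possibly the last. So she is chosen at most once. If $\alpha(k)=\emptyset$, every job on her list rejects her in $D$, and she is not chosen at all.

Now consider $i$. All her applications in $X$ are rejected, including the one to $j$. All her applications in $D$ to jobs other than $j$ are rejected as well. So she is not chosen.

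Let $m$ be the number of individuals assigned by $\alpha$, one of whom is $i$. The last two paragraphs and Lemma \ref{lem:job}(a) give the contradiction
\[m-1\;\ge\;\sum_{\ell\in\calj}\big|\widehat C_\ell(X_\ell\cup D_\ell)\big|\;\ge\;\sum_{\ell\in\calj}\big|\widehat C_\ell(D_\ell)\big|\;=\;m.\qedhere\]
\end{proof}

\begin{corollary}\label{cor:best}
If $\alpha$ is compliant at $(\succ_i',\succ_{-i})$, where $\succ_i'$ may equal $\succ_i$, then $\varphi(\succ)(i)\succeq_i\alpha(i)$.
\end{corollary}

\begin{proof}
Otherwise $\alpha(i)\succ_i\varphi(\succ)(i)\succeq_i\emptyset$. Then $\alpha$ places $i$ at a job $j$ that rejects her in some Step $s$ of 2SMH-DA at $\succ$. In the record $X^s$ she applies to $j$ and is held by no job, contrary to Lemma \ref{lem:count}.
\end{proof}

\section{Proofs of Theorems \ref{thm:stable}--\ref{thm:main} and Proposition \ref{prop:group}}

\subsection{Proof of Theorem \ref{thm:stable}}

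Let $\alpha$ be individually rational, fix $j$, and put $S=\alpha^{-1}(j)$. By Lemma \ref{lem:job}(b) with $I=S$, job-and-category rationality at $j$ is equivalent to compliance with VR protections at $j$. Assume both hold, and let $j\succ_i\alpha(i)$. By Lemma \ref{lem:job}(c), $i\notin\widehat C_j(S+i)$ if and only if $\vec C_j(S+i)=\vec C_j(S)$. By Lemma \ref{lem:job}(b) with $I=S+i$, this holds if and only if $i$ has no claim against $\alpha^{-1}(j,v)$ in any category $v$ for which she is eligible. So the absence of blocking pairs is equivalent to the other three axioms. \qed

\subsection{Proof of Theorem \ref{thm:main}}

2SMH-DA satisfies the five axioms by Lemma \ref{lem:records}(b). It is strategy-proof by Corollary \ref{cor:best} with $\alpha=\varphi(\succ_i',\succ_{-i})$.

Conversely, let $\psi$ satisfy all six axioms, and fix $\succ$ and $i$. Corollary \ref{cor:best} gives $\varphi(\succ)(i)\succeq_i\psi(\succ)(i)$. If $\varphi(\succ)(i)=\emptyset$, the reverse comparison is individual rationality. Otherwise, let $j$ be the job of $i$ under $\varphi(\succ)$, let $\succ_i'$ list only $j$, and put $\beta=\psi(\succ_i',\succ_{-i})$. By Lemma \ref{lem:records}(a), the demand sets of $\beta$ form a record for $(\succ_i',\succ_{-i})$, in which $i$ applies to $j$ and to no other job. Lemma \ref{lem:count} with $\alpha=\varphi(\succ)$ shows that she is held in this record, so $\beta$ places her at $j$. Strategy-proofness of $\psi$ now gives $\psi(\succ)(i)\succeq_i j$.

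Thus $\psi(\succ)$ and $\varphi(\succ)$ give everyone the same job. By Corollary \ref{cor:demand} they are equal. \qed

\subsection{Proof of Theorem \ref{thm:dominate}}

Let $\psi$ satisfy the five axioms. By Corollary \ref{cor:best}, everyone weakly prefers $\varphi(\succ)$ to $\psi(\succ)$. If the two assignments differ, then by Corollary \ref{cor:demand} someone's job differs, and her preference is strict. \qed

\subsection{Proof of Proposition \ref{prop:group}}

Suppose a group $K$ misreports and all its members strictly prefer the resulting assignment $\alpha$. In the truthful run, each member is rejected by the job that $\alpha$ gives her. Let the last of these rejections occur in Step $s$, and let $i\in K$ be a member who receives such a rejection in that step.

Repeat the count of Lemma \ref{lem:count} with $X=X^s$. Nothing changes for individuals outside $K$. Every application that a member of $K$ makes in $D$ is rejected in $D$ or in $X$, so she can be chosen only by a job that holds her in $X$. Each member is therefore chosen at most once, and $i$ is not chosen. Since $\alpha$ assigns every member of $K$, the count again gives $m-1\ge m$. \qed

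\end{document}
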